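\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ir}{\mathrm i}
\newcommand{\er}{\mathrm e}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Location and distribution of the non-real eigenvalues of an indefinite tridiagonal pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the indefinite tridiagonal pencil of Davies and Levitin, which depends on a real parameter $c$. We prove their conjecture that, for blocks of equal size, every non-real eigenvalue satisfies $|\lam\pm c|<2$, and we find exactly how unequal two large blocks may be before this fails. For every $c\in(0,2)$ we determine the limit set and the limiting density of the rescaled non-real eigenvalues; in particular, their bounding curve is optimal and the region under it is filled. We also obtain the asymptotics of the largest imaginary part, which depend on the arithmetic of $\arccos(c/2)/\pi$.
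\end{abstract}

\section{Introduction}

A linear pencil $H-\lam D$ whose coefficients are self-adjoint but indefinite may have non-real eigenvalues. A priori bounds for these are available for many indefinite Sturm--Liouville problems, see e.g.\ \cite{BCPQ}, and their asymptotic position has been found in some solvable models \cite{ELP,LS}. Much less is known about how they are distributed when they spread over a two-dimensional region.

Davies and Levitin \cite{DL} discovered such behaviour in a very simple example, in which $H$ is a tridiagonal Toeplitz matrix with diagonal $c$, and $D$ is diagonal with $m$ entries $1$ followed by $n$ entries $-1$. For $m=n$ and $0<c<2$, their Theorem~5.4 states that the eigenvalues with $0<|\Re\lam|<2-c$ satisfy $2m|\Im\lam|\le\Lambda_c(|\Re\lam|)+o(1)$, with an explicit function $\Lambda_c$. It is derived from a formal asymptotic ansatz. They left open whether the curve $\Lambda_c$ is optimal, and whether the rescaled eigenvalues are dense under it. They also conjectured \cite[Conjecture~5.3]{DL} that all the non-real eigenvalues satisfy $|\lam\pm c|<2$, which would make the restriction $|\Re\lam|<2-c$ automatic. Levitin and \"Ozt\"urk \cite{LO} later studied the example as a two-parameter eigenvalue problem, and \"Ozt\"urk \cite{Oz} proved the conjecture for $m\le3$, and for eigenvalues with $|\lam+c|=|\lam-c|$. We know of no further progress on these questions.

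This paper answers all three. Our main results are Theorem~\ref{th:lens}, which proves the conjecture whenever $2/3\le m/n\le3/2$, and Theorem~\ref{th:limit}, which gives the limit set and the limiting distribution of the rescaled non-real spectrum when $m/n$ tends to any positive limit. Theorem~\ref{th:threshold} shows that the ratio $3/2$ is optimal, and identifies the exact threshold for large $m$. Theorem~\ref{th:equal} treats the case $m=n$: it gives the bound of \cite{DL} for all non-real eigenvalues with a uniform error, shows that it is attained, and finds the proportion of non-real eigenvalues. Theorem~\ref{th:height} deals with the neighbourhood of the imaginary axis, where $\Lambda_c$ is unbounded.

Several of our tools come from earlier work. The characteristic equation, and its interpretation as the intersection of two circles, are from \cite{DL}. The mechanism by which non-real eigenvalues appear in the proof of Theorem~\ref{th:threshold} is the collision of real eigenvalues described in \cite[Section~6]{LO}. Counting zeros through the mean of the logarithm of the modulus is the method of Jessen and Tornehave \cite{JT}. The mean that we need is a Ronkin function, and formulae for the gradients of such functions in terms of angles are familiar from the theory of amoebas \cite{PR,KOS}. A related count of real zeros of a trigonometric sum appears in \cite{ELP}. We prove the versions that we use. Statements in \cite{DL} are numbered as in the arXiv version.

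\section{The pencil and some general identities}

Let $m,n\in\N$ and $c\in\R$, and put
\[
N=m+n,\qquad M=2m+1,\qquad L=2n+1 .
\]
Let $H_{N;c}$ be the $N\times N$ matrix with entries $c$ on the diagonal, $1$ on the two adjacent diagonals and $0$ elsewhere. Let $D_{m,n}$ be the diagonal matrix with $m$ entries $1$ followed by $n$ entries $-1$. The eigenvalues of
\[
\cA_{m,n;c}(\lam)=H_{N;c}-\lam D_{m,n}
\]
are the $N$ zeros of its determinant, counted with multiplicity. They are symmetric about the real axis. We quote two facts: all the eigenvalues are real if $|c|\ge2$ \cite[Lemma~2.1]{DL}, and
\begin{equation}\label{crude}
\max|\Im\lam|=O\left(\frac{\log m}{m}+\frac{\log n}{n}\right)\qquad\text{as }m,n\to\infty
\end{equation}
by \cite[Theorem~3.3]{DL}.

Define $P_0=0$, $P_1=1$, $P_{k+1}(\zeta)=\zeta P_k(\zeta)-P_{k-1}(\zeta)$, so that $P_k(2\cos\theta)=\sin(k\theta)/\sin\theta$. Put $F_k=P_{k+1}/P_k$; then $F_1=\zeta$ and $F_{k+1}=\zeta-1/F_k$. We always write
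\[
\sigma=\lam-c,\qquad\tau=\lam+c .
\]
Expanding the determinant across the two blocks gives
\begin{equation}\label{det}
\det\cA_{m,n;c}(\lam)=(-1)^m\bigl(P_{m+1}(\sigma)P_{n+1}(\tau)+P_m(\sigma)P_n(\tau)\bigr).
\end{equation}
Thus, as in \cite[Theorem~2.3]{DL}, if $P_m(\sigma)P_n(\tau)\ne0$, and in particular if $\lam\notin\R$, then $\lam$ is an eigenvalue if and only if
\begin{equation}\label{FF}
F_m(\sigma)F_n(\tau)=-1 .
\end{equation}
The spectrum is unchanged under $(m,n,c)\to(n,m,-c)$.

When $\Im\lam>0$ we use the real parameters $s,t>0$ and $\theta,\phi\in(0,\pi)$ defined by
\[
\sigma=2\cosh(s+\ir\theta),\qquad \tau=2\cosh(t+\ir\phi).
\]
They satisfy
\begin{equation}\label{param}
h:=\tfrac12\Im\lam=\sinh s\sin\theta=\sinh t\sin\phi,\qquad |\tau|^2=4+4\sinh^2t-4\sin^2\phi .
\end{equation}
For $\Im\zeta>0$ we introduce
\[
W_k(\zeta)=\frac{|P_{k+1}(\zeta)|^2+|P_k(\zeta)|^2}{4\sum_{j=1}^k|P_j(\zeta)|^2},\qquad
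V_k(\zeta)=\frac{|P_{k+1}(\zeta)|^2-|P_k(\zeta)|^2}{4\sum_{j=1}^k|P_j(\zeta)|^2}.
\]

\begin{lemma}\label{lem:WV}
Let $\Im\lam>0$.
\begin{enumerate}
\item[(a)] If $\lam$ is an eigenvalue, then $W_m(\sigma)=W_n(\tau)$ and $V_m(\sigma)=-V_n(\tau)$.
\item[(b)] Put $A=\sinh(Ms)/\sinh s$, $B=-\sin(M\theta)/\sin\theta$ and $Q=A+B$. Then $Q>0$ and
\begin{align}
Q\,W_m(\sigma)&=\cosh(Ms)\cosh s-\cos(M\theta)\cos\theta,\label{Wf}\\
Q\,V_m(\sigma)&=A\sinh^2s-B\sin^2\theta.\label{Vf}
\end{align}
The same formulae hold with $(n,L,\tau,t,\phi)$ in place of $(m,M,\sigma,s,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The recurrence gives
\begin{equation}\label{green}
\Im\bigl(P_{k+1}(\zeta)\overline{P_k(\zeta)}\bigr)=\Im\zeta\,\sum_{j=1}^k|P_j(\zeta)|^2 .
\end{equation}
Hence
\[
W_k=\frac{|F_k|^2+1}{4\Im F_k}\,\Im\zeta,\qquad V_k=\frac{|F_k|^2-1}{4\Im F_k}\,\Im\zeta .
\]
The substitution $F\to-1/F$ preserves the first expression and changes the sign of the second. Since $\Im\sigma=\Im\tau$, part (a) follows from \eqref{FF}.

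For (b), note that $|P_j(\sigma)|^2$ equals $\cosh(2js)-\cos(2j\theta)$ times a positive factor independent of $j$, and that $2\sum_{j=1}^m(\cosh(2js)-\cos(2j\theta))=Q$. The addition formulae give the numerators.
\end{proof}

Now let $0\le c<2$ and $I=(-2+c,2-c)$. Using principal branches, we define
\[
\Theta(\lam)=\arccos\frac{\lam-c}2,\qquad\Phi(\lam)=\arccos\frac{\lam+c}2,\qquad K(\lam)=\tan\frac\Theta2\tan\frac\Phi2 .
\]
These functions are holomorphic on $(\C\setminus\R)\cup I$ and positive on $I$, and
\begin{equation}\label{K}
K(\lam)^2=\frac{(2-\lam)^2-c^2}{(2+\lam)^2-c^2}.
\end{equation}
If $\Im\lam>0$, then $\Theta=\theta-\ir s$ and $\Phi=\phi-\ir t$. We also put
\[
r(x)=\log\coth x=2\operatorname{artanh}(\er^{-2x}),\qquad x>0 .
\]

\begin{lemma}\label{lem:f}
The eigenvalues in $(\C\setminus\R)\cup I$ are, with multiplicities, the zeros of
\[
f_N(\lam)=\sin\frac{M\Theta}2\sin\frac{L\Phi}2+K\cos\frac{M\Theta}2\cos\frac{L\Phi}2 .
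\]
Every eigenvalue with $\Im\lam>0$ satisfies
\begin{equation}\label{Kbound}
\bigl|\log|K(\lam)|\bigr|\le r(Ms/2)+r(Lt/2),\qquad\text{where }s,t\ge\operatorname{arsinh}h .
\end{equation}
\end{lemma}

\begin{proof}
By the addition formulae, \eqref{det} equals $(-1)^mf_N/(2\sin\frac\Theta2\sin\frac\Phi2)$. At a non-real zero we have $\tan\frac{M\Theta}2\tan\frac{L\Phi}2=-K$. Now use $\tanh|y|\le|\tan(x+\ir y)|\le\coth|y|$ and \eqref{param}.
\end{proof}

\section{Localisation of non-real eigenvalues}

The results of this section hold for every real $c$.

\begin{theorem}\label{th:lens}
Let $\lam$ be a non-real eigenvalue of $\cA_{m,n;c}$.
\begin{enumerate}
\item[(a)] If $2n\le3m$, then $|\lam+c|<2$. If $2m\le3n$, then $|\lam-c|<2$.
\item[(b)] For all $m$ and $n$, we have $|\lam+c|<2+2m^{-2}$ and $|\lam-c|<2+2n^{-2}$.
\end{enumerate}
In particular, if $m=n$, then $|\lam\pm c|<2$ and $|\Re\lam|<2-|c|$.
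\end{theorem}

The last statement is Conjecture~5.3 of \cite{DL}. The proof rests on two lemmas, one for each block.

\begin{lemma}\label{lem:right}
Let $\Im\tau=2h>0$ and $|\tau|\ge2$. Put $T=\sinh t$, $W=W_n(\tau)$ and $V=V_n(\tau)$. Then
\[
W>\frac3L,\qquad V>\frac6{L^2},\qquad W>\frac{3T}4,\qquad 3W^2V>T^4\ge h^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{param}, $\sin\phi\le T$, and so $h\le T^2$. By induction, $|F_k(\tau)|\ge(k+1)/k$, so $|P_j(\tau)|/j$ is non-decreasing in $j$. Therefore
\[
\sum_{j=1}^n|P_j|^2\le\frac{(n+1)L}{6n}|P_n|^2,\qquad|P_{n+1}|^2\ge\frac{(n+1)^2}{n^2}|P_n|^2 .
\]
This gives
\[
W\ge\frac{3(2n^2+2n+1)}{2n(n+1)L}>\frac3L,\qquad V\ge\frac6{4n(n+1)}>\frac6{L^2}.
\]
If $L^2T^2\le12$, it follows that $W>\frac{\sqrt3}2T$ and $V>\frac12T^2$, which imply the remaining claims.

Let $L^2T^2>12$, and put $A=\sinh(Lt)/T$, $B=-\sin(L\phi)/\sin\phi$. As $L\ge3$,
\[
A=L+4\sum_{j=1}^n\sinh^2(jt)\ge L+\frac{L(L^2-1)}6T^2>\frac{25}9L ,
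\]
and in particular $AT>9$. If $B>0$, then $\pi/L<\phi<\pi-\pi/L$ because $L$ is odd, and so $B<1/\sin(\pi/L)\le2L/(3\sqrt3)$. Thus in all cases $B\le A/7$ and $Q=A+B\le8A/7$. By Lemma~\ref{lem:WV}(b),
\[
QW\ge\cosh(Lt)-1>AT-1>\tfrac89AT,\qquad QV\ge\tfrac67AT^2 .
\]
Hence $W>\frac79T$ and $V\ge\frac34T^2$, which again suffices.
\end{proof}

\begin{lemma}\label{lem:left}
Let $\Im\sigma>0$, and suppose that $W_m(\sigma)=W$ and $V_m(\sigma)=-V<0$. Put
\[
\eps=\frac1{\sin^2\theta},\qquad Q_0=\frac{\sinh(Ms)}{\sinh s}\,(1+\eps\sinh^2s).
\]
Then $\eps V<1$ and
\begin{equation}\label{key}
W+\eps WV+\frac{\eps V^2Q_0}2+\frac1{2\eps Q_0}\le s\coth\frac{Ms}2 .
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:WV}(b). By \eqref{Vf}, $B=\eps(A\sinh^2s+VQ)$, so $Q=Q_0+\eps VQ$. It follows that
\[
\eps V<1,\qquad Q\ge Q_0(1+\eps V),\qquad \sin^2(M\theta)=B^2/\eps\ge\eps V^2Q_0^2 .
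\]
We insert these, and the inequality $-\cos(M\theta)\cos\theta\le1-\frac12\sin^2(M\theta)-\frac12\sin^2\theta$, into \eqref{Wf}. This yields
\[
WQ_0(1+\eps V)+\frac{\eps V^2Q_0^2}2+\frac1{2\eps}\le\cosh(Ms)\cosh s+1 .
\]
Since $\sinh s\le s\cosh s$ and $\cosh^2s\le1+\eps\sinh^2s$, the right-hand side is at most
\[
(\cosh(Ms)+1)\cosh s=A\sinh s\cosh s\,\coth\frac{Ms}2\le Q_0\,s\coth\frac{Ms}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lens}]
By symmetry it suffices to prove the claims about $\tau=\lam+c$, and to take $\Im\lam>0$. Suppose that $|\tau|\ge2$. By Lemma~\ref{lem:WV}(a), Lemmas~\ref{lem:right} and~\ref{lem:left} apply with the same $W$ and $V$. We claim that
\begin{equation}\label{Wsmall}
W<2/M .
\end{equation}
If not, then $Ms/2\ge s/W$. Using \eqref{key}, the inequality $x\coth x\le1+x^2/3$, and $s^2\le\sinh^2s=\eps h^2$, we obtain
\[
W+\eps WV\le s\coth\frac sW\le W+\frac{\eps h^2}{3W}.
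\]
Thus $3W^2V\le h^2$, contrary to Lemma~\ref{lem:right}. This proves \eqref{Wsmall}.

Now $3/L<W<2/M$ gives $4n+2>6m+3$, so $2n>3m$, which proves (a). Also $T<4W/3<4/(3m)$, so $|\tau|\le2\cosh t\le2+T^2<2+2m^{-2}$, which proves (b).
\end{proof}

The terms of \eqref{key} that we have discarded determine the exact threshold.

\begin{theorem}\label{th:threshold}
There exists $m_0$ such that the following holds for all $m\ge m_0$ and all $n$. The inequality $|\lam+c|<2$ is valid for every real $c$ and every non-real eigenvalue of $\cA_{m,n;c}$ if and only if $2n\le3m+3$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Suppose that there are counterexamples with $m\to\infty$ and $2n\le3m+3$. We keep the notation of the last proof. We have $3M<2L\le3M+5$ and $3/L<W<2/M$, so $LW\to3$, and $LT<4LW/3$ is bounded.

We first show that $LT\to0$. The formula for $W_n(\tau)$ is invariant under $\phi\to\pi-\phi$, so for this purpose we may assume $\phi\le\pi/2$. Along a subsequence, $Lt\to p$ and $L\phi\to q$, where $q\le p$ because $\sin\phi\le T$. If $p>0$, then Lemma~\ref{lem:WV}(b) gives
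\[
LW\to\frac{\cosh p-\cos q}{p^{-1}\sinh p-q^{-1}\sin q}=\frac{\sum_{j\ge1}e_j/(2j)!}{\sum_{j\ge1}e_j/(2j+1)!},\qquad e_j=p^{2j}-(-q^2)^j\ge0 .
\]
This limit exceeds $3$ because $e_3>0$, a contradiction.

Therefore $h=o(L^{-2})$. As $\eps<1/V<L^2/6$, we obtain $Ms\to0$ and $\eps\sinh^2s\to0$, whence $Q_0=(\frac23+o(1))L$. The right-hand side of \eqref{key} is at most $2/M+M\eps h^2/6$, and $Mh^2=o(L^{-3})$. By Lemma~\ref{lem:right} and the arithmetic--geometric mean inequality,
\[
\frac2M-\frac3L\ge\frac{(18+12-o(1))\,\eps}{L^3}+\frac{3-o(1)}{4\eps L}\ge\frac{\sqrt{90}-o(1)}{L^2}.
\]
This is impossible, since the left-hand side is at most $5/(ML)=(7.5+o(1))L^{-2}$.

\emph{Necessity.} Let $2n\ge3m+4$, that is, $L\ge3m+5=\frac32M+\frac72$. By \eqref{green}, $F_m'=\sum_{j\le m}P_j^2/P_m^2$ on the real line. Thus $F_m$ increases from $-\infty$ to $+\infty$ between any two consecutive poles $2\cos(j\pi/m)$. Choose such an interval on which $\sigma=2\cos\theta$ with $\theta=\pi-\sqrt{2/m}+O(1/m)$, and let $\psi$ be the corresponding inverse of $F_m$. The function
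\[
C(\tau)=\tfrac12\bigl(\tau-\psi(-1/F_n(\tau))\bigr)
\]
is analytic near $[2,\infty)$. It is positive on that half-line and tends to infinity along it.

We show that $C'(2)<0$. Put $\zeta=-1/F_n(2)=-n/(n+1)$ and $\psi(\zeta)=2\cos\theta$. Then $\zeta=\cos\theta+\sin\theta\cot(m\theta)$ and $\sin(M\theta)\sin\theta=(\zeta^2-1)\sin^2(m\theta)$, so
\[
F_m'(\psi(\zeta))=\frac{M-\sin(M\theta)/\sin\theta}{4\sin^2(m\theta)}=\frac{M(1-2\zeta\cos\theta+\zeta^2)+1-\zeta^2}{4\sin^2\theta}.
\]
On the other hand, $(-1/F_n)'(2)=L(L^2-1)/(24(n+1)^2)$. Substituting the value of $\zeta$, we find that $C'(2)<0$ if and only if
\[
\frac{6(M+L)}{(L^2-1)\sin^2\theta}+\frac{3M}{2\sin^2(\theta/2)}<L .
\]
The factor $(M+L)/(L^2-1)$ decreases in $L$. Hence the left-hand side is at most $\frac53+\frac32M+\frac32+o(1)$, uniformly in $L\ge3m+5$. As $\frac53+\frac32<\frac72$, the inequality holds for large $m$.

Consequently $C$ attains its minimum over $[2,\infty)$ at some $\tau_0>2$. If $c$ is slightly less than $C(\tau_0)$, the open mapping theorem gives a solution $\tau$ of $C(\tau)=c$ close to $\tau_0$, and this solution cannot be real. Then $\lam=\tau-c$ satisfies \eqref{FF} and $|\lam+c|>2$.
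\end{proof}

\begin{remark}
We have not computed $m_0$, and we do not determine the exact threshold for $m<m_0$. Theorem~\ref{th:lens} has no such restriction.
\end{remark}

\section{The case $c\ne0$, $m/N\to\kappa$}\label{sec:limit}

In this section $0<c<2$ and $0<\kappa<1$ are fixed, and $N\to\infty$ with $m/N\to\kappa$. Following \cite{DL}, we write $\lam=u+\ir v/N$. Let $Z_N\subset\R^2$ be the set of points $(u,v)$ which correspond to non-real eigenvalues. Let $\nu_N$ be the measure which gives each of them mass $1/N$, counting multiplicities.

For $u\in I$ and $v\neq0$ put
\[
a=\frac{\kappa}{\sqrt{4-(u-c)^2}},\qquad b=\frac{1-\kappa}{\sqrt{4-(u+c)^2}},\qquad d=|\log K(u)|,
\]
and $r_1=r(a|v|)$, $r_2=r(b|v|)$. Note that $d=0$ only at $u=0$; we write $I^*=I\setminus\{0\}$. Define
\[
\Omega=\{(u,v):\ u\in I,\ v\ne0,\ |r_1-r_2|\le d\le r_1+r_2\}.
\]
Thus $\Omega$ is the set on which $r_1,r_2,d$ are the sides of a possibly degenerate hyperbolic triangle. For $u\in I^*$ let $\omega_1,\omega_2\in[0,\pi]$ be the angles opposite to $r_1,r_2$:
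\begin{equation}\label{angles}
\cos\omega_1=\frac{\cosh r_2\cosh d-\cosh r_1}{\sinh r_2\sinh d},\qquad
\cos\omega_2=\frac{\cosh r_1\cosh d-\cosh r_2}{\sinh r_1\sinh d}.
\end{equation}
Outside $\Omega$ we truncate the right-hand sides to $[-1,1]$. Finally, put
\[
\Psi(u,v)=\frac{a\,\omega_1+b\,\omega_2}{\pi^2},\qquad u\in I^*,\ v>0 .
\]

\begin{theorem}\label{th:limit}
Let $0<c<2$ and $m/N\to\kappa\in(0,1)$.
\begin{enumerate}
\item[(a)] The sets $Z_N$ converge to $\overline\Omega$. That is, each point of $\overline\Omega$ is the limit of a sequence $z_N\in Z_N$, and every accumulation point of every sequence $z_N\in Z_N$ lies in $\overline\Omega$.
\item[(b)] The measures $\nu_N$ converge, against all bounded continuous functions, to the measure $\nu$ with density $-(\partial_v\Psi)(u,|v|)$ on $I\times\R$. The support of $\nu$ is $\overline\Omega$.
\end{enumerate}
\end{theorem}

We first describe the shape of $\Omega$. As $|v|$ increases, $r_1+r_2$ decreases from $\infty$ to $0$. If $a\ne b$, then $|r_1-r_2|$ decreases from $|\log(a/b)|$ to $0$, because $2a/\sinh(2a|v|)$ is decreasing in $a$. So the section of $\Omega$ over $u\in I^*$ has the form
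\[
\Lambda^-(u)\le|v|\le\Lambda^+(u),\qquad 0\le\Lambda^-<\Lambda^+<\infty ,
\]
and $\Lambda^-(u)=0$ if and only if $|\log(a/b)|\le d$. The function $\Lambda^+$ is continuous on $I^*$, and it tends to $\infty$ at $0$ and to $0$ at the ends of $I$.

The line $u=0$ meets $\Omega$ only if $\kappa=1/2$, and then $\Omega$ contains all its points with $v\ne0$. In that case $\Lambda^-\equiv0$, because
\[
K\,\frac ba=\frac{2+c-u}{2+c+u},\qquad K\,\frac ab=\frac{2-c-u}{2-c+u}
\]
lie on the same side of $1$. For every $\kappa$, therefore, the open set on which both triangle inequalities are strict is dense in $\Omega$.

The proof of the theorem uses three lemmas. Let $\T=(\R/\pi\Z)^2$, and let $\langle\cdot\rangle$ denote the mean over $(\alpha,\beta)\in\T$. For $x=(u,\alpha,\beta)\in I\times\T$ define, up to an irrelevant sign, the entire function
\[
E_x(\xi)=\sin(\alpha-a\xi)\sin(\beta-b\xi)+K(u)\cos(\alpha-a\xi)\cos(\beta-b\xi).
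\]
If $u\ne0$, it is not identically zero, since its terms of frequency $a+b$ have a factor $1-K(u)$. Put $x_N(u)=(u,M\Theta(u)/2,L\Phi(u)/2)$. As $\kappa\Theta'=-a$ and $(1-\kappa)\Phi'=-b$, Taylor's formula gives
\begin{equation}\label{local}
f_N(u+\xi/N)=E_{x_N(u)}(\xi)+o(1),
\end{equation}
uniformly for $(u,\xi)$ in compact subsets of $I\times\C$.

\begin{lemma}\label{lem:equi}
If $J\subset I$ is a compact interval and $G$ is continuous on $J\times\T$, then
\[
\int_JG(x_N(u))\,du\to\int_J\langle G\rangle\,du .
\]
\end{lemma}

\begin{proof}
It suffices to take $G=p(u)\er^{2\ir(k\alpha+l\beta)}$ with $p$ smooth and $(k,l)\in\Z^2\setminus\{0\}$. The phase is $kM\Theta+lL\Phi$, and its derivative divided by $N$ converges in $C^1(J)$ to $-2(ka+lb)$. Since $c\ne0$ and $y/(4-y^2)$ increases on $(-2,2)$, the ratio $a/b$ is strictly monotone. So $ka+lb$ has at most one zero. Integrating by parts outside an arbitrarily small neighbourhood of that zero, we see that the integral tends to $0$.
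\end{proof}

\begin{lemma}\label{lem:multiple}
If $E_x(\xi)=E_x'(\xi)=0$ for some real $\xi$, then $|\log(a/b)|\le d$. For each $u\in I^*$, the set of $(\alpha,\beta)$ for which this happens has measure zero.
\end{lemma}

\begin{proof}
The function $\sin\alpha\sin\beta+K\cos\alpha\cos\beta$ has non-vanishing $\beta$-derivative on its zero set in $\T$. This set is a graph with slope
\[
\frac{d\beta}{d\alpha}=\frac K{\sin^2\alpha+K^2\cos^2\alpha}\in[\er^{-d},\er^d].
\]
A multiple real zero of $E_x$ corresponds to a point where the line through $(\alpha,\beta)$ with slope $b/a$ is tangent to the graph. This proves the first claim. If $K\ne1$, there are only finitely many points of the graph with slope $b/a$, so $(\alpha,\beta)$ lies on one of finitely many lines.
\end{proof}

\begin{lemma}\label{lem:mean}
\begin{enumerate}
\item[(a)] If $E_x(\ir v)=0$ with $v\in\R\setminus\{0\}$, then $(u,v)\in\Omega$.
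\item[(b)] Let $u\in I^*$. There is an even positive measure $\mu_u$ on $\R$ with
\[
\mu_u(\R)=\frac{a+b}\pi,\qquad\mu_u((v,\infty))=\Psi(u,v)\quad(v>0),
\]
such that
\begin{equation}\label{meanzeros}
\Bigl\langle\sum_{E_x(\xi)=0}\chi(\Re\xi)\,g(\Im\xi)\Bigr\rangle=\int g\,d\mu_u
\end{equation}
for every non-negative $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and every bounded Borel function $g$ of compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard the lower half-plane as the hyperbolic plane, with distance $\rho$ given by $\tanh(\rho(w,w')/2)=|w-w'|/|w-\overline{w'}|$. Note that $\tanh(r(y)/2)=\er^{-2y}$. For $y,y'>0$ put $w=-K\cot(\beta-\ir y')$. Then
\[
\frac{w+\ir K}{w-\ir K}=\er^{-2y'-2\ir\beta}.
\]
So as $\beta$ varies, $w$ runs with constant angular speed round the hyperbolic circle with centre $-\ir K$ and radius $r(y')$. Also $\rho(-\ir K,-\ir)=d$. We have
\begin{align*}
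e(y,y')&:=\sin(\alpha-\ir y)\sin(\beta-\ir y')+K\cos(\alpha-\ir y)\cos(\beta-\ir y')\\
&\phantom{:}=-\tfrac12\sin(\beta-\ir y')\bigl((w+\ir)\er^{y+\ir\alpha}+(w-\ir)\er^{-y-\ir\alpha}\bigr),
\end{align*}
and $E_x(\ir v)=e(av,bv)$ for $v>0$. If this vanishes, then $\rho(w,-\ir)=r_1$ and $\rho(w,-\ir K)=r_2$. The triangle inequality, together with conjugation symmetry, proves (a).

The mean of $\log|E_x(\xi)|$ is a subharmonic function of $\xi$ which does not depend on $\Re\xi$. It is thus a convex function $\mathcal J(v)$ of $v=\Im\xi$, and it is even. The measure which counts the zeros of $E_x$ is $(2\pi)^{-1}\Delta\log|E_x|$. Hence \eqref{meanzeros} holds with $\mu_u=\mathcal J''/(2\pi)$, first for smooth $g$ and then in general.

It remains to compute $\mathcal J'$. By Jensen's formula, the mean of $\log|e(y,y')|$ over $\alpha$ is
\[
\max\{\log|w+\ir|+y,\ \log|w-\ir|-y\}
\]
plus a term independent of $y$. Its $y$-derivative is $-1$ if $\rho(w,-\ir)<r(y)$, and $+1$ if $\rho(w,-\ir)>r(y)$. At $(y,y')=(av,bv)$, the hyperbolic law of cosines shows that the first case occurs for a fraction $\omega_1/\pi$ of the values of $\beta$. So $\partial_y\langle\log|e|\rangle=1-2\omega_1/\pi$, and by symmetry $\partial_{y'}\langle\log|e|\rangle=1-2\omega_2/\pi$. Both partial derivatives are continuous in $y,y'>0$. Therefore
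\[
\mathcal J'(v)=a+b-2\pi\Psi(u,v),\qquad v>0 .
\]
As $\Psi=0$ for $v\ge\Lambda^+(u)$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
We start with (b). For $u\in I^*$, the function $\Psi(u,\cdot)$ is continuous, and it is non-increasing by Lemma~\ref{lem:mean}. It is constant on $(0,\Lambda^-]$ and zero on $[\Lambda^+,\infty)$. On $(\Lambda^-,\Lambda^+)$ it is analytic and positive, hence non-constant, hence strictly decreasing. Thus $\nu$ is the restriction of $d\mu_u(v)\,du$ to $v\ne0$, and its support is $\overline\Omega$.

Let $g\in C_c(I^*\times\R)$, and let $\chi$ be as in Lemma~\ref{lem:mean}, with support in $(-1,1)$. Put
\[
G_N(u)=\sum_{\substack{f_N(u+\xi/N)=0\\ \xi\notin\R}}\chi(\Re\xi)g(u,\Im\xi),\qquad
G(x)=\sum_{\substack{E_x(\xi)=0\\ \xi\notin\R}}\chi(\Re\xi)g(u,\Im\xi).
\]
Since $g$ is uniformly continuous and $\nu_N$ has mass at most $1$,
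\[
\int G_N(u)\,du=\int g\,d\nu_N+o(1).
\]
By \eqref{local}, Hurwitz's theorem and compactness, $G_N$ and $G$ are uniformly bounded.

Let $\mathcal S$ be the set of $x\in I^*\times\T$ for which $E_x$ has a multiple zero in $[-1,1]$. It is closed, and it has measure zero by Lemma~\ref{lem:multiple}. A simple real zero remains real under a small perturbation which is real on the real axis. Hence $G$ is continuous outside $\mathcal S$, and $G_N(u_N)\to G(x)$ whenever $x_N(u_N)\to x\notin\mathcal S$ along a subsequence. It follows that $G_N(u)-G(x_N(u))\to0$ uniformly in those $u$ for which $x_N(u)$ is outside a fixed neighbourhood of $\mathcal S$. This neighbourhood may be chosen to have arbitrarily small measure. Lemmas~\ref{lem:equi} and~\ref{lem:mean} now give
\begin{equation}\label{vague}
\int g\,d\nu_N\to\int\langle G\rangle\,du=\int g\,d\nu .
\end{equation}

We must show that no mass escapes from compact subsets of $I^*\times\R$. The same argument applies with the real zeros included in $G_N$ and $G$, and the limit is then $\iint g\,d\mu_u\,du$. The total mass of this measure is
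\[
\frac1\pi\int_I(a+b)\,du=1-\frac{\arccos(1-c)}\pi .
\]
For real $\lam>2-c$, the number $F_n(\tau)$ is finite and positive. So \eqref{FF} has a solution between any two consecutive poles $2\cos(j\pi/m)$ of $F_m$ which exceed $2-2c$. This gives at least $m\arccos(1-c)/\pi-O(1)$ real eigenvalues to the right of $I$. In the same way there are at least $n\arccos(1-c)/\pi-O(1)$ to the left of $I$.

These counts account for $N-o(N)$ eigenvalues. Hence, given $\eps>0$, there is a compact subset of $I^*\times\R$ outside which $\nu_N$ has mass less than $\eps$ for all large $N$. Together with \eqref{vague}, this proves (b).

By (b), every neighbourhood of a point of $\overline\Omega$ meets $Z_N$ for all large $N$. This is the first half of (a). For the second, let $\lam_N$ be non-real eigenvalues with $(\Re\lam_N,N\Im\lam_N)\to(u,v)$ along a subsequence. We may assume $\Im\lam_N>0$. Theorem~\ref{th:lens}(b) gives $|u|\le2-c$.

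If $|u|=2-c$, then the left-hand side of \eqref{Kbound} tends to infinity, by \eqref{K}. The right-hand side would be bounded if $v>0$. So $v=0$, and $(u,0)\in\overline\Omega$ because $\Lambda^+$ tends to $0$ at the ends of $I$.

If $u\in I$, we may assume that $x_N(\Re\lam_N)\to x$, and then $E_x(\ir v)=0$ by \eqref{local}. If $v>0$, Lemma~\ref{lem:mean}(a) gives $(u,v)\in\Omega$. If $v=0$, the two zeros $\lam_N$ and $\overline{\lam_N}$ merge in the limit, so $E_x(0)=E_x'(0)=0$. By Lemma~\ref{lem:multiple}, $|\log(a/b)|\le d$. This implies $(u,v')\in\Omega$ for all small $v'\ne0$, and so $(u,0)\in\overline\Omega$.
\end{proof}

\begin{remark}
The hypothesis $c\ne0$ cannot be dropped. If $c=0$ and $n-m=\ell$ is fixed, then \eqref{local} still holds, but $\alpha-\beta=-\ell\Theta(u)$ at $x_N(u)$. The equation $E_x(\xi)=0$ becomes $\cos(\alpha+\beta-2a\xi)=\cos(\ell\Theta)/\cos\Theta$. So the accumulation points with $0<|u|<2$ and $v\ne0$ lie on the curve
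\[
|v|=\sqrt{4-u^2}\,\operatorname{arcosh}\left|\frac{\cos(\ell\Theta(u))}{\cos\Theta(u)}\right| .
\]
For $\ell=0$ this is the curve of \cite[Theorem~4.2]{DL}. For $\ell=1$ there are no such points, in agreement with \cite[Theorem~6.1]{DL}.
\end{remark}

\section{The case $c\ne0$, $m=n$}

Here $\kappa=1/2$ and $N=2m$. For $0<u<2-c$, the number $\Lambda^+(u)$ is the positive solution $v$ of
\[
\tanh\frac v{2\sqrt{4-(u-c)^2}}\,\tanh\frac v{2\sqrt{4-(u+c)^2}}=K(u).
\]
This is exactly the function $\Lambda_c(u)$ of \cite[Theorem~5.4]{DL}. We extend it continuously by $\Lambda_c(0)=\infty$ and $\Lambda_c(2-c)=0$.

\begin{theorem}\label{th:equal}
Let $0<c<2$ and $m=n\to\infty$.
\begin{enumerate}
\item[(a)] The sets $Z_{2m}$ converge to $\{(u,v):|u|\le2-c,\ |v|\le\Lambda_c(|u|)\}$.
\item[(b)] The maximum of $2m|\Im\lam|-\Lambda_c(|\Re\lam|)$ over all non-real eigenvalues tends to $0$.
\item[(c)] The proportion of eigenvalues which are non-real tends to
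\[
\frac12+\frac{2\arcsin^2(c/2)-\arccos^2(1-c)}{\pi^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The map $u\to-u$ preserves $d$ and exchanges $a$ and $b$, and $\Lambda^-\equiv0$. So this is Theorem~\ref{th:limit}(a).

(b) The lower limit is non-negative by (a). Suppose that there are $\eps>0$ and eigenvalues $\lam=u+\ir v/N$ with $v\ge\Lambda_c(|u|)+\eps$ along a subsequence. Then $u\ne0$, and (a) forces $v\to\infty$. By \eqref{Kbound}, $|K(\lam)|\to1$. With \eqref{crude} and \eqref{K}, this shows that $\lam\to0$.

Put $y=\Im\lam$, so that $y^2=o(1/m)$ by \eqref{crude}. Since $\Theta$ is real and analytic on $I$, we have $s=-\Im\Theta(\lam)=2ay(1+O(y^2))$. As $M=N+1$, it follows that $Ms/2\ge av$ for large $m$. Similarly $Mt/2\ge bv$.

The function $\log|K(u+\ir y)|$ is analytic near the origin and odd in $u$, with non-zero $u$-derivative at the origin. So $\bigl|\log|K(\lam)|\bigr|=(1+o(1))d$. We also have $r(p+q)\le\er^{-2q}r(p)$ for $p,q>0$, and $a,b\ge1/4$. Now \eqref{Kbound} gives
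\[
(1+o(1))\,d\le r(av)+r(bv)\le\er^{-\eps/2}\bigl(r(a\Lambda_c)+r(b\Lambda_c)\bigr)=\er^{-\eps/2}d ,
\]
which is a contradiction.

(c) By Theorem~\ref{th:limit}(b) and symmetry, the limit is $4\int_0^{2-c}\Psi(u,0+)\,du$. For $0<u<2-c$ we have $a=1/(4\sin\Theta)$, $b=1/(4\sin\Phi)$ and
\[
\cosh d=\frac{1+\cos\Theta\cos\Phi}{\sin\Theta\sin\Phi},\qquad\sinh d=\frac{\cos\Theta+\cos\Phi}{\sin\Theta\sin\Phi}.
\]
Also $\cosh r(y)=\coth(2y)$ and $\sinh r(y)=1/\sinh(2y)$. Letting $v\to0$ in \eqref{angles}, we obtain
\[
\cos\omega_1\to\frac{\cosh d-b/a}{\sinh d}=\cos\Theta,\qquad\cos\omega_2\to\frac{\cosh d-a/b}{\sinh d}=\cos\Phi .
\]
Therefore
\[
4\Psi(u,0+)=\frac1{\pi^2}\left(\frac\Theta{\sin\Theta}+\frac\Phi{\sin\Phi}\right)=-\frac1{\pi^2}\frac d{du}\bigl(\Theta^2+\Phi^2\bigr).
\]
The pair $(\Theta,\Phi)$ equals $(\frac\pi2+\arcsin\frac c2,\frac\pi2-\arcsin\frac c2)$ at $u=0$, and $(\arccos(1-c),0)$ at $u=2-c$. The result follows.
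\end{proof}

\begin{remark}
The proportion in (c) is $11/36$ at $c=1$, and it tends to $0$ as $c\to2$. It tends to $1/2$ as $c\to0$, although at $c=0$ every eigenvalue is non-real \cite[Theorem~4.2]{DL}. No arithmetic condition on $c$ enters Theorem~\ref{th:equal}.
\end{remark}

\section{Eigenvalues near the imaginary axis}

The arithmetic of $c$ does govern the eigenvalues furthest from the real axis. Let $m=n$, and let $Y_m$ be the largest imaginary part of an eigenvalue of $\cA_{m,m;c}$. It is shown in \cite[Theorem~3.3 and Lemma~3.5]{DL} that $Y_m\le(1+o(1))m^{-1}\log m$, and that this is attained when $c=0$ and $m$ is odd.

\begin{theorem}\label{th:height}
Let $0\le c<2$, and put
\[
\delta_m=\bigl|\sin\bigl((2m+1)\arccos(c/2)\bigr)\bigr|,\qquad R_m=\sqrt m+\frac{m\,\delta_m}{\log m}.
\]
Then, as $m\to\infty$,
\[
Y_m=\frac{\sqrt{4-c^2}}{2m+1}\bigl(\log R_m+O(1)\bigr).
\]
\end{theorem}

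\begin{proof}
Constants $C$ below depend only on $c$. Put $\eta=(\pi-\Theta-\Phi)/2$ and $\gamma=(\Theta-\Phi)/2$. Then $\lam=2\sin\eta\cos\gamma$ and $c=2\cos\eta\sin\gamma$. Near $\lam=0$ we may use $\eta$ as a coordinate, and
\[
\gamma(\eta)=\gamma_0+\tfrac12\eta^2\tan\gamma_0+O(\eta^4),\qquad\gamma_0=\arcsin(c/2).
\]
Here $\gamma$ is even and $\lam$ is odd in $\eta$, and both are real for real $\eta$. Hence
\begin{equation}\label{imag}
\Im\lam=\sqrt{4-c^2}\,(1+O(|\eta|^2))\Im\eta,\qquad|\Im\gamma|\le C|\eta|\,|\Im\eta| .
\end{equation}
By the product formulae, the equation $f_N=0$ is equivalent to
\begin{equation}\label{etaeq}
(-1)^m\sin\eta\,\sin(M\eta)=\cos\gamma\,\cos(M\gamma).
\end{equation}
Note that $\delta_m=|\cos(M\gamma_0)|$, and that $\log R_m\asymp\log m$.

\emph{Lower bound.} If $m\delta_m/\log m\ge\sqrt m$, put $p_m=0$. Otherwise $c>0$, and for large $m$ we can choose $p_m\in[m^{-1/2},Cm^{-1/2}]$ with $M\gamma(p_m)\in\pi\Z$. Let $\eta_m=p_m+\ir M^{-1}\log R_m$, and put $\eta=\eta_m+\xi/M$ with $\xi$ bounded. The left-hand side of \eqref{etaeq} is
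\[
\tfrac\ir2(-1)^m\eta_m\er^{-\ir M\eta_m}\bigl(\er^{-\ir\xi}+o(1)\bigr).
\]
The difference $M\gamma(\eta)-M\gamma(p_m)$ is $O(m^{-1}\log^2m)=o(\delta_m)$ in the first case, and $O(m^{-1/2}\log m)$ in the second. So the right-hand side of \eqref{etaeq} is $(1+o(1))\cos\gamma_0\cos(M\gamma(p_m))$.

The numbers $|\eta_m\er^{-\ir M\eta_m}|=|\eta_m|R_m$ and $|\cos(M\gamma(p_m))|$ are comparable: both are of order $\delta_m$ in the first case, and of order $1$ in the second. Thus \eqref{etaeq} takes the form $\er^{-\ir\xi}=A_m+o(1)$, locally uniformly in $\xi$, with $|A_m|\asymp1$. By Rouch\'e's theorem it has a solution $\xi=O(1)$. The lower bound follows from \eqref{imag}.

\emph{Upper bound.} Let $\lam$ be an eigenvalue with $\Im\lam=Y_m$. The lower bound gives $mY_m\to\infty$, so \eqref{crude}, \eqref{K} and \eqref{Kbound} show that $\lam\to0$. Put $q=M\Im\eta$; then $q\ge C^{-1}\log m$. From \eqref{imag} and \eqref{etaeq},
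\[
|\eta|\,\er^q\le C\min\{1,\ \delta_m+m|\eta|^2\}\,\er^{C|\eta|q}.
\]
As $\eta\to0$, this first gives $|\eta|\le C\er^{-q/2}$, so $|\eta|q$ is bounded. Then, since $|\eta|\ge q/M$,
\[
\er^q\le C\min\left\{\frac1{|\eta|},\ \frac{\delta_m}{|\eta|}+m|\eta|\right\}\le C\left(\frac{\delta_m}{|\eta|}+\sqrt m\right)\le CR_m .
\]
Another application of \eqref{imag} completes the proof.
\end{proof}

\begin{corollary}
Let $0\le c<2$ and $\vartheta=\pi^{-1}\arccos(c/2)$. If $\vartheta$ is rational with even denominator in lowest terms, then $mY_m/\log m\to\frac12\sqrt{4-c^2}$. In every other case,
\[
\limsup_{m\to\infty}\frac{mY_m}{\log m}=\frac{\sqrt{4-c^2}}2,\qquad\liminf_{m\to\infty}\frac{mY_m}{\log m}=\frac{\sqrt{4-c^2}}4 .
\]
\end{corollary}

\begin{proof}
We always have $\sqrt m\le R_m\le\sqrt m+m/\log m$. If the denominator is even, then $\delta_m$ is bounded away from zero. Otherwise $0<\vartheta<1/2$, so $\delta_m+\delta_{m+1}$ is bounded away from zero, which gives the upper limit. If $\vartheta$ is rational with odd denominator, then $\delta_m=0$ infinitely often. If $\vartheta$ is irrational, then infinitely many of its continued fraction convergents have an odd denominator $2m+1$, because consecutive denominators are coprime. For these, $\delta_m\le\pi/(2m+1)$. This gives the lower limit in both cases.
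\end{proof}

\end{document}
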